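\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmzero}{Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{The Generic $p$-rank and the Number of Positive Slopes\\ for Semi-Stable Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

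\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. Consider a generically smooth semi-stable fibration $\pi:X\to C$ of fiber genus $g\geq2$, with $X$ a smooth projective surface and $C$ a smooth projective curve over $k$. In characteristic zero the slopes of the Hodge bundle are controlled by a classical result.

\begin{thmzero}[Semi-Positivity Theorem, \cite{Fu}]
If $k=\mathbb C$, then $R^1\pi_*\cO_X$ has no positive Harder--Narasimhan slope.
\end{thmzero}

From now on $k$ has characteristic $p>0$. Then the statement is false: Moret-Bailly \cite{MB} found a family of supersingular curves of genus $2$ over $\PP^1$ with $R^1\pi_*\cO_X=\cO(1)\oplus\cO(-p)$. What remains true depends on the $p$-rank $f$ of the generic fiber. Let $X^{p^n}$ be the base change of $X$ by the $n$-th power of the Frobenius morphism $F_C$. Jang \cite[Theorem 1]{J1} proved that if $f=g$, then $\dim H^1(\cO_{X^{p^n}})$ does not depend on $n\geq0$ and semi-positivity holds. R\"ossler \cite{Ro1} proved semi-positivity for ordinary abelian varieties, and Cheng \cite[Theorem 1.10]{Ch} recently proved it for principally polarized abelian varieties with $f=g-1$. In the other direction, a non-isotrivial fibration acquires a positive slope after Frobenius base change if $f=0$ (Jang \cite{J2}), or more generally if the $p$-rank of the fibers is constant (Ejiri \cite{Ej}). Cheng also gives counterexamples among abelian schemes with $f\leq g-2$ \cite[Remark 1.11]{Ch}.

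These results concern the existence of a positive slope. The purpose of this paper is to find the optimal bound for the number of positive slopes in terms of $g-f$. Let $\nu(\pi)$ be the number of positive Harder--Narasimhan slopes of $F_C^{n*}R^1\pi_*\cO_X$ for $n\gg0$, counted with multiplicity. Thus $\nu(\pi)=0$ means that $\pi_*\omega_{X/C}$ is nef.

\begin{thmone}
Let $\pi:X\to C$ be a semi-stable fibration of fiber genus $g$ and generic $p$-rank $f<g$.
\begin{itemize}
\item[(a)] If $f=g-1$, then $\dim H^1(\cO_{X^{p^n}})$ is the same for all $n\geq1$, and it exceeds $\dim H^1(\cO_X)$ by $0$ or $1$.
\item[(b)] For every $f<g$, we have $\nu(\pi)\leq g-f-1$.
\end{itemize}
\end{thmone}

The case $f=g-1$ of (b) is Cheng's theorem for Jacobians. Most of the paper is devoted to showing that Theorem 1 is optimal.

\begin{thmtwo}
In every characteristic $p$ there are semi-stable fibrations with the following invariants.
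\begin{itemize}
\item[(a)] $g=2$, $f=1$ and $\dim H^1(\cO_{X^p})=\dim H^1(\cO_X)+1$.
\item[(b)] $\nu(\pi)=g-f-1=r$, for any $r\geq1$ and any $g$ sufficiently large in terms of $p$ and $r$.
\item[(c)] $\nu(\pi)\geq1$, for any $g\geq2$ and any $f$ with $0\leq f\leq g-2$.
\end{itemize}
\end{thmtwo}

In particular, for every $p$, $g$ and $f$, semi-positivity holds for all semi-stable fibrations with these invariants if and only if $f\geq g-1$. The case $f=0$ of (c) is due to Jang \cite{J2}. Some lower bound on $g$ is necessary in (b), see Remark \ref{xiao}. Our bound is not effective, and we do not determine the maximum of $\nu$ for each individual pair $(g,f)$.

Theorem 1 and Theorem 2(a) are proved in section 2. The idea for the bound is as follows. Frobenius is nilpotent on the positive part of $R^1\pi_*\cO_X$, which gives $\nu\leq g-f$. The subbundle of largest slope is killed by Frobenius, so it produces locally exact differentials. For slope reasons these annihilate the whole positive part, and they force one more nilpotent direction in the quotient. Slope arguments for Frobenius of this kind appear in \cite{Ro2,Yu}, and the duality between its kernel and cokernel is used in \cite{J2,Ch}.

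In section 3 we prove Theorem 2(b). We take pencils of curves on a surface which carries a class in $H^1(\cO)$ killed by exactly $r$ applications of Frobenius. A multiple member of the pencil creates $r$ positive slopes. The main difficulty is to show that the general member has $p$-rank as large as $g-r-1$. In section 4 we prove Theorem 2(c) by means of double covers.

\section{Definitions and the Proof of the Main Theorem}

\begin{defn}
A \emph{semi-stable fibration} is a morphism $\pi:X\to C$ from a smooth projective surface onto a smooth projective curve whose fibers are semi-stable curves of genus $g\geq2$ and whose generic fiber is smooth. We put $T=R^1\pi_*\cO_X$, so that $T^\vee=\pi_*\omega_{X/C}$.
\end{defn}

The bundle $T$ commutes with base change. It is not affected by resolving the singularities of a base change, or by blowing up points of $X$. By the semi-stable reduction theorem, a smooth curve of genus at least $2$ over $\overline{k(C)}$ is the geometric generic fiber of a semi-stable fibration over a finite cover of $C$. We call such a fibration a \emph{semi-stable model} of the curve.

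\begin{defn}
The \emph{$p$-rank} of a connected projective nodal curve $Y$ is the rank of $F^n$ on $H^1(\cO_Y)$ for $n\gg0$, computed over an algebraically closed field. Here $F$ is the Frobenius. The \emph{defect} of $Y$ is its arithmetic genus minus its $p$-rank.
\end{defn}

The defect is upper semi-continuous in families. If $\tilde Y$ is the normalization, then $F$ is bijective on the kernel of $H^1(\cO_Y)\to H^1(\cO_{\tilde Y})$. So the defect of $Y$ is the sum of the defects of the components of $\tilde Y$.

\begin{prop}[Langer, {\cite[Theorem 2.7]{La}}]
Let $V$ be a vector bundle on $C$. For $n\gg0$, the Harder--Narasimhan quotients of $F_C^{n*}V$ are strongly semi-stable.
\end{prop}

\begin{defn}
For such $n$, let $\nu(V)$ be the sum of the ranks of the quotients of positive slope. We put $\nu(\pi)=\nu(T)$.
\end{defn}

Strong semi-stability is preserved by finite pull-back, and hence so is $\nu$. An injection of sheaves $V\to V'$ gives $\nu(V)\leq\nu(V')$.

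\begin{lem}\label{cover}
Let $Y$ be a smooth curve which covers the geometric generic fiber of $\pi$ with degree prime to $p$. Then a semi-stable model $\pi'$ of $Y$ satisfies $\nu(\pi')\geq\nu(\pi)$.
\end{lem}

\begin{proof}
After a base change the cover is a rational map of fibered surfaces. Resolving it, we get a map from the pull-back of $T$ to $R^1\pi'_*\cO$. The trace shows that it is injective at the generic point.
\end{proof}

Let $\phi:F_C^*T\to T$ be the map induced by the relative Frobenius $F_{X/C}:X\to X^p$, and let $K=\ker\phi$. The sequence
\[
0\to\cO_{X^p}\to F_{X/C*}\cO_X\to B^1\omega\to0
\]
identifies $K$ with the direct image of $B^1\omega$ on $C$. The differential embeds $B^1\omega$ in $F_{X/C*}\omega_{X/C}$, so it gives an injection
\[
\iota:K\longrightarrow T^\vee .
\]
The forms in $\iota(K)$ are locally exact and $\Res(v^p\,dh)=0$ for all functions $v,h$. Therefore
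\begin{equation}\label{orth}
\langle\iota(K),\phi(F_C^*T)\rangle=0 .
\end{equation}
The same construction applies to any family of nodal curves, and to a single nodal curve.

\begin{thmone}
Let $\pi:X\to C$ be a semi-stable fibration of fiber genus $g$ and generic $p$-rank $f<g$.
\begin{itemize}
\item[(a)] If $f=g-1$, then $\dim H^1(\cO_{X^{p^n}})$ is the same for all $n\geq1$, and it exceeds $\dim H^1(\cO_X)$ by $0$ or $1$.
\item[(b)] For every $f<g$, we have $\nu(\pi)\leq g-f-1$.
\end{itemize}
\end{thmone}

\begin{proof}
(a) Put $T_n=F_C^{n*}T$. By the Leray spectral sequence it suffices to prove the assertion for $\dim H^0(T_n)$. Pull-back gives an injection $H^0(T_n)\to H^0(T_{n+1})$, and $\phi$ gives a map in the other direction. The two composites are the Frobenius operators of these spaces. So the part of $H^0(T_n)$ on which Frobenius is bijective has dimension independent of $n\geq0$.

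Since $f=g-1$, the bundle $K$ has rank one and is generically the nilpotent part of $T_1$. So the nilpotent part of $H^0(T_n)$ is $H^0(K^{p^{n-1}})$ for $n\geq1$, and for $n=0$ it injects into $H^0(K)$. By \eqref{orth}, $F_C^*\iota(K)$ is generically the annihilator of the image of Frobenius in $T_1$. That image is complementary to $K$. Hence the pairing
\begin{equation}\label{pair}
K^{p+1}=K\otimes F_C^*K\longrightarrow T_1\otimes T_1^\vee\longrightarrow\cO_C
\end{equation}
is nonzero. If some $K^{p^j}$ has a nonzero section, it follows that $K^{p^j}$ and $K^{p+1}$ are both trivial, and then $K$ is trivial. So $\dim H^0(K^{p^j})$ is $1$ for all $j$ or $0$ for all $j$. This proves (a).

(b) After a Frobenius base change, the Harder--Narasimhan quotients of $T$ are strongly semi-stable. Let $P\subset T$ be the part of positive slopes. We may assume $P\neq0$. The slopes of $F_C^*P$ are positive and those of $T/P$ are not, so $\phi(F_C^*P)\subset P$. For large $j$, all slopes of $F_C^{j*}P$ exceed those of $P$, so Frobenius is nilpotent on $P$. Thus $f$ is the rank of a high power of Frobenius on the generic fiber of $T/P$.

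Let $P_1\subset P$ be the first step of the filtration, of slope $\mu>0$. As $F_C^*P_1$ is semi-stable of slope $p\mu>\mu$, it lies in $K$. The composite
\[
F_C^*P_1\overset{\iota}{\longrightarrow}T^\vee\longrightarrow P^\vee
\]
is zero, because the slopes of $P^\vee$ are negative. So $\iota(F_C^*P_1)$ is a nonzero subsheaf of $(T/P)^\vee$. By \eqref{orth}, Frobenius is not generically surjective on $T/P$. Hence $f<\rank(T/P)=g-\nu(\pi)$.
\end{proof}

\begin{rem}
Semi-stability is not needed in (b). For any fibration of a smooth projective surface with smooth generic fiber of genus $g\geq 2$, the proof of Lemma \ref{cover} embeds a pull-back of $(\pi_*\omega_{X/C})^\vee$ in the bundle $T$ of a semi-stable model.
\end{rem}

\subsection{The jump of $H^1(\cO)$ for $f=g-1$}

\begin{proof}[Proof of Theorem 2(a)]
We may take $k=\overline{\mathbb F}_p$. Let $\mathcal M$ be the moduli scheme of smooth curves of genus $2$ with a level structure of level at least $3$ and prime to $p$. The normalization of $\overline M_2$ in $\mathcal M$ is projective and carries a stable curve \cite[2.24]{dJ}. Let $V$ be the closure in it of a component of the $p$-rank one locus of $\mathcal M$. This is a surface \cite{FG}. The line $\ker\phi$ is a rational section of the bundle of lines in $F_V^*T$. Let $Z$ be the normalization of the closure of this section.

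On $Z$ we have a line subbundle $K\subset F_Z^*T$ killed by $\phi$, and $K^{-1}$ is ample relative to $V$. The map $\iota:K\to T^\vee$ is injective on every fiber. Let $D$ be the divisor of zeros of the pairing \eqref{pair} on $Z$. As in the proof above, the pairing is nonzero at points of $p$-rank one. So the curves over $D$ have $p$-rank zero, and in particular they are of compact type.

Along $D$ we have $K^p\simeq(F_Z^*T/K)^\vee$. For a component $D_i$ of $D$, this gives
\[
(p-1)\,K\cdot D_i=p\deg(T^\vee|_{D_i}).
\]
If $D_i$ were contracted in $V$, the left side would be negative and the right side zero. So $D_i$ carries a non-isotrivial family of principally polarized abelian surfaces, and the right side is positive. Thus $D\cdot D_i=-(p+1)K\cdot D_i<0$ for all $i$. It follows that the inverse image of $D\cup\operatorname{Sing}Z$ in a resolution of $Z$ has negative definite intersection matrix. Over $\overline{\mathbb F}_p$ such a curve can be contracted to points of a projective surface \cite[Theorem 2.9]{Ar}.

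A general hyperplane section of the contracted surface gives a smooth complete curve $C_0\subset Z\setminus D$ which passes through a general point in a general direction. On $C_0$ the bundle $K^{p+1}$ is trivial, so $K$ becomes trivial on an \'etale cover $C\to C_0$. Let $X\to C$ be the resulting semi-stable fibration. The nilpotent part of $H^0(T_1)$ has dimension one, and it remains to show that the nilpotent part of $H^0(T)$ is zero.

Otherwise the generic fiber has a nonzero class $(u_{ij})$ with $u_{ij}^p=h_j-h_i$. The differentials of the $h_i$ over $k$ glue to a section of $\Omega^1_{X/k}$ on the generic fiber, which lifts a generator $\eta$ of $\iota(K)$. So the Kodaira--Spencer class of $X\to C$ annihilates $\eta\cdot H^0(\omega)$. This is a plane in the three-dimensional cotangent space $H^0(\omega^2)$ of $\mathcal M$. At a general point of $V$, at most one tangent direction has this property. This contradicts the choice of $C_0$.
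\end{proof}

\section{Counterexamples with the Maximal Number of Positive Slopes}

In this section we prove Theorem 2(b). Fix $r\geq1$ and put $q=p^r$. The positive slopes will come from the next lemma.

\begin{lem}\label{source}
Let $Z$ be a smooth projective variety and let $u\in H^1(\cO_Z)$ satisfy $F^ru=0$. Let $\pi:X\to C$ be a semi-stable fibration with a rational map $X\dashrightarrow Z$. Assume that $F^{r-1}u$ is nonzero on the generic fiber, and that $u$ is zero on the normalization of each component of some fiber $X_o$. Then $\nu(\pi)\geq r$.
\end{lem}

\begin{proof}
Blowing up does not change $H^1(\cO_X)$, so $u$ defines a class on $X$ and hence a section of $T$. Its value in $H^1(\cO_{X_o})$ is nilpotent under $F$ and vanishes on the normalization, so it is zero. The sections $u,Fu,\dots,F^{r-1}u$ are generically independent and all vanish at $o$. They give an injection $\cO_C(o)^{\oplus r}\to T$.
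\end{proof}

We will check the last hypothesis in the following way. Suppose that a component $\Gamma$ of $X_o$ dominates a smooth curve $Y\subset Z$, and that some $\theta\in k(Y)\setminus k(Y)^p$ is a $q$-th power in $k(\Gamma)$. Since $k(Y)=k(Y)^q(\theta)$, the map $\tilde\Gamma\to Y$ factors through $F_Y^r$. So it kills $u$.

\subsection{A surface with a nilpotent class}

We use a construction of Godeaux--Serre type, namely the quotient of $(\PP^1)^3$ by diagonal translation by $\alpha_q$. Let $z_0,z_1,z_2$ be variables, and put $w_i=z_i^q$ and $u_{ij}=z_j-z_i$. Let $W$ be the normalization of $(\PP^1)^3$, with coordinates $w_i$, in the field $k(w_0,u_{01},u_{02})$. The open set $W_i=\{w_i\neq\infty\}$ is $\mathbb A^1\times\PP^1\times\PP^1$, with coordinates $w_i$ and $u_{ij}$ ($j\neq i$). The union $W^\circ$ of the $W_i$ is the complement of one point. We have
\[
u_{ij}^q=w_j-w_i .
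\]
So the $u_{ij}$ define a class $u\in H^1(\cO_{W^\circ})$ with $F^ru=0$, and the $dw_i$ glue to a $1$-form $\eta$. If $F^{r-1}u$ vanishes on a smooth complete curve, then the $w_i$ are $p$-th powers on it up to a constant, so $\eta$ vanishes on it too.

Let $\cP_W$ be the extension of $\cO$ by $\Omega^1$ on $W^\circ$ with class $(du_{ij})$. A local section consists of a function $c$ and $1$-forms $\beta_i$ on the charts such that
\[
\beta_j-\beta_i=c\,du_{ij}.
\]
We call such a collection a \emph{twisted form}. A usual $1$-form is a twisted form with $c=0$. The same definition applies to any subscheme of $W^\circ$.

Embed $W$ in some $\PP^N$, and let $S\subset W^\circ$ be a general hypersurface section of large degree $d$. It is a smooth connected projective surface on which $\eta\neq0$. Let $\cP$ be its bundle of twisted forms.

\begin{lem}\label{surface}
$H^0(S,\Sym^p\cP)=k\eta^p$.
\end{lem}

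\begin{proof}
On $W_i$ we have $\cP_W=\cO e_i\oplus\Omega^1$, with $e_i-e_j=du_{ij}$. Since $\PP^1\times\PP^1$ has no symmetric differentials, a section of $\Sym^p\cP_W$ on $W_i$ is a form in $e_i$ and $\eta$ with coefficients in $k[w_i]$. The planes $\langle e_0,\eta\rangle$ and $\langle e_1,\eta\rangle$ meet generically in $\langle\eta\rangle$, and $k[w_0]\cap k[w_1]=k$. Hence $H^0(W^\circ,\Sym^p\cP_W)=k\eta^p$.

Let $\cF$ be the reflexive extension to $W$ of a vector bundle on $W^\circ$. For $d\gg0$, the space $H^i(\cF(-d))$ is dual to $H^0(\mathcal Ext^{N-i}(\cF,\omega_{\PP^N})(d))$. This $\mathcal Ext$ sheaf is zero for $i\leq1$, and for $i=2$ it is supported at the point $W\setminus W^\circ$. So $H^1(\cF(-d))=0$, and the equation of $S$ gives an isomorphism $H^2(\cF(-2d))\to H^2(\cF(-d))$. Therefore $H^0(\cF)\to H^0(\cF|_S)$ is surjective and $H^1(\cF(-d)|_S)=0$. The lemma now follows from the sequence
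\[
0\to(\Sym^{p-1}\cP_W)(-d)|_S\to\Sym^p\cP_W|_S\to\Sym^p\cP\to0.\qedhere
\]
\end{proof}

Let $L$ be the sixth power of a very ample line bundle on $S$. Its sections take arbitrary values on any subscheme of length at most $7$. The general position statements about $|L|$ used below follow from this by counting dimensions.

\subsection{A residue pairing}

Let $R$ be a noetherian $k$-algebra and $M$ a line bundle on $S$. Let $Y\subset S_R$ be a flat family of reduced connected curves, defined by a section $s$ of $M$. The sheaf $\cP_Y$ of twisted relative K\"ahler differentials on $Y$ fits in an exact sequence
\[
0\to M^{-1}|_Y\overset{ds}{\longrightarrow}\cP|_Y\to\cP_Y\to0 .
\]
Let $\partial$ be its connecting map. For $\alpha\in H^0(\omega_{Y/R})$ and $\beta\in H^0(\cP_Y)$, define a linear form $\Phi=\Phi_Y(\alpha,\beta)$ on $H^0(S,M)\otimes R$ by
\[
\Phi(\delta)=\Tr(\delta\cdot\alpha\cdot\partial\beta)\in R .
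\]
It commutes with base change.

Suppose that $R$ is an algebraically closed field, that $Y$ is nodal, and that $\alpha$ is regular on the normalization $\tilde Y$. Choose a rational lift $\tilde\beta$ of $\beta$ to $\cP|_Y$. For $Q\in\tilde Y$, choose a lift $\tilde\beta_Q$ which is regular at the image of $Q$ in $Y$. With a suitable sign convention,
\begin{equation}\label{res}
\Phi(\delta)=\sum_{Q\in\tilde Y}\Res_Q\Big(\frac{\tilde\beta-\tilde\beta_Q}{ds}\,\delta\,\alpha\Big).
\end{equation}
At a node $xy=0$, a $1$-form on $S$ whose pull-back to both branches is zero must vanish at the node. On each branch it is then a regular multiple of $ds$. So $\Phi$ depends only on the pull-back of $\beta$ to $\tilde Y$.

\begin{defn}
A \emph{triple} $(Y,\alpha,\beta)$ consists of a smooth curve $Y\in|L|$, a regular $1$-form $\alpha$ on $Y$ and a twisted form $\beta$ on $Y$. Two triples are \emph{compatible} if $Y_1$ and $Y_2$ meet transversally, $\beta_1$ and $\beta_2$ have the same constant $c$, and
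\[
\Phi_{Y_1\cup Y_2}\big((\alpha_1,\alpha_2),(\beta_1,\beta_2)\big)=0 .
\]
\end{defn}

The triples form a scheme of finite type over $k$. For a family of transversal pairs over an affine base, the map $\Omega^1_{Y_1\cup Y_2}\to\Omega^1_{Y_1}\oplus\Omega^1_{Y_2}$ is surjective, and the support of its kernel is finite over the base. So $(\beta_1,\beta_2)$ comes from a twisted form on the union whenever the constants agree. Thus the definition makes sense, and compatibility is a closed condition on transversal pairs.

\begin{lem}\label{rigid}
Let $\cW$ be an irreducible variety of triples over an algebraically closed field $k'\supset k$. Assume that $\cW$ dominates $|L|$, and that any two members with transversal curves are compatible. Then there is $\lambda\in k'$ such that either $\alpha=\lambda\eta|_Y$ on a dense open subset of $\cW$, or $\beta=\lambda\eta|_Y$ on a dense open subset of $\cW$.
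\end{lem}

\begin{proof}
Shrinking $\cW$, we may assume that it is flat over $|L|$. The constant $c$ is the same for all members.

\emph{Step 1.} Suppose that the curves of two members are simply tangent at a point $P$ and transversal elsewhere. We claim that
\begin{equation}\label{tangent}
(\alpha_1(P)-\alpha_2(P))\cdot(\beta_1(P)-\beta_2(P))=0 .
\end{equation}
Here both factors are linear forms on the common tangent line.

Deform the pair in $\cW\times\cW$ over a complete discrete valuation ring $R$, so that the generic pair is transversal. After extending $R$, two intersection points over $R$ specialize to $P$. Choose local coordinates $x,y$ on $S_R$ at $P$ such that $Y_1$ is $y=0$ and $Y_2$ is formally $y=h(x)$, where $h$ is a unit times $x(x-\tau)$ and $0\neq\tau\in\mathfrak m_R$. Trivialize $L^2$ so that $s=y(y-h)$. In a chart $W_i$ containing $P$, write $\alpha_j=a_j\,dx$ and $\beta_j=(c,b_j\,dx)$ for $j=1,2$.

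Near $P$, take $(c,b_j\,dx)$ as a lift of $\beta_j$ along $Y_j$. Away from the two sections through $P$, take regular local lifts on $Y_1\cup Y_2$. The differences of these lifts form a cocycle with values in $L^{-2}$ which is defined over $R$. Multiplying by $\delta\alpha$ and taking the trace, we get an element $\Phi^0(\delta)\in R$.

On the generic fiber, $\Phi^0$ is given by the sum \eqref{res} with the terms at the nodes $x=0$ and $x=\tau$ changed. A regular lift at these nodes is
\[
b_1\,dx+e\,dy=b_2\,dx+e\,d(y-h),\qquad e=(b_2-b_1)/h' .
\]
Since $ds=-h\,dy$ on $Y_1$ and $ds=h\,d(y-h)$ on $Y_2$, we obtain
\[
0=\Phi(\delta)=\Phi^0(\delta)-\sum_{x\in\{0,\tau\}}\frac{(a_1-a_2)(b_1-b_2)\,\delta}{(h')^2}.
\]
Choose $\delta\in H^0(L^2)\otimes R$ whose restriction to $Y_1$ is a unit times $x$ near $P$. The term at $x=0$ vanishes. At $x=\tau$, both $\delta$ and $h'$ are units times $\tau$. So the value of $(a_1-a_2)(b_1-b_2)$ at $x=\tau$ lies in $\tau R$. This proves \eqref{tangent}.

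\emph{Step 2.} Let $\PP\to S$ be the bundle of tangent directions. Let $\cI$ be the variety of members of $\cW$ with a marked point on the curve, and let $\gamma:\cI\to\PP$ take the tangent direction at that point. The pointed smooth members of $|L|$ form an open subset of a projective bundle over $\PP$, so $\gamma$ is flat. Two general pointed members of $|L|$ with the same direction are as in Step 1. By flatness, such pairs are dense in $\cI\times_\PP\cI$, so \eqref{tangent} holds on all of $\cI\times_\PP\cI$.

If any two points of a subset of the plane have a coordinate in common, then the subset lies on a horizontal or a vertical line. So on each fiber of $\gamma$, one of $\alpha(P)$ and $\beta(P)$ is constant. Hence one of $\alpha$ and $\beta$, say $\sigma$, is constant on the general fiber. Take \'etale coordinates $x,y$ on an open set of $S$ and the coordinate $z=dy/dx$ on $\PP$, and write $\sigma=(c_\sigma,\varphi\,dx)$. Then $\varphi\in k'(\cI)$ is purely inseparable over $k'(\PP)$.

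We claim that $\varphi^p\in k'(\PP)$. Let $j$ be minimal with $\psi=\varphi^{p^j}\in k'(\PP)$, and suppose $j\geq2$. Expand a general pointed member as
\[
x=x_0+t,\quad y=y_0+y_1t+y_2t^2+y_3t^3+\cdots,\quad z=y_1+2y_2t+3y_3t^2+\cdots .
\]
The point $(x_0,y_0,\dots,y_3)$ is general. Along this curve $\psi$ is a $p^2$-th power, so its coefficients of $t$ and $t^2$ vanish. The first of these is $\psi_x+y_1\psi_y+2y_2\psi_z$. If $p$ is odd, we get $\psi_z=0$ and $\psi_x+z\psi_y=0$, and differentiating in $z$ gives $\psi_y=0$. If $p=2$, the coefficient of $t^2$ is $y_2\psi_y+y_3\psi_z$ plus terms without $y_2,y_3$, so again $\psi_y=\psi_z=0$. In both cases $d\psi=0$. Then $\psi$ is a $p$-th power in $k'(\PP)$, contrary to the choice of $j$.

\emph{Step 3.} Let $\cP'$ be the push-out of $\cP$ along $\Omega^1_S\to\cO_\PP(1)$. By Step 2, $\sigma^p$ is the pull-back of a rational section of $\Sym^p\cP'$. By flatness, this section is regular on the open set $\gamma(\cI)$.

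Let $D\subset\PP$ be a prime divisor. There is a smooth member of $|L|$ with one tangent direction in $D$ and another outside $D$. So the lifts to $\PP$ of the smooth members of $|L|$ have positive intersection number with $D$. Since $\gamma(\cI)$ contains such lifts, it meets $D$. Our section is therefore regular on all of $\PP$. But $H^0(\PP,\Sym^p\cP')=H^0(S,\Sym^p\cP)\otimes k'=k'\eta^p$ by Lemma \ref{surface}. Hence $\sigma=\lambda\eta$ for a constant $\lambda$.
\end{proof}

\subsection{The $p$-rank of a general curve on $S$}

\begin{prop}\label{bertini}
For every sufficiently large multiple $m$ of $p$, a general member of $|L^m|$ has defect at most $r+1$.
\end{prop}

\begin{proof}
Suppose that this fails for infinitely many multiples $m$ of $p$. In Steps 1 and 2 we fix one of them. Step 1 is a twisted version of the familiar differentiation of the Hasse--Witt matrix along a family, cf.\ \cite{Ko}.

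\emph{Step 1.} Let $(\delta_\mu)$ be a basis of $H^0(L^m)$, and let $Y$ be the generic member $s=\sum t_\mu\delta_\mu=0$ over the field $\Lambda$ generated by the variables $t_\mu$. On $Y$ we have $\eta\neq0$, and hence $u\neq0$. Let $H=H^1(\cO_Y)$, and let $H'\subset H$ be the hyperplane annihilated by $\eta$. It contains $FH$, because $\eta$ is locally exact. It also contains $u$, because
\[
\langle\eta,u\rangle_Y=\pm\Tr_S(u\cup\eta\cup c_1(L^m))=0
\]
when $p$ divides $m$. Frobenius induces a linear map
\[
\bar\phi:F_\Lambda^*H'\longrightarrow H/\Lambda u
\]
between spaces of the same dimension. If its image were $H'/\Lambda u$, Frobenius would be surjective on $H'/\langle u,Fu,\dots,F^{r-1}u\rangle$ over $\bar\Lambda$, and the defect would be at most $r+1$. So the kernel and the cokernel of $\bar\phi$ have dimension at least $2$.

Let $A\subset H^0(\omega_Y)$ be the annihilator of $u$ and $FH'$. Then $\dim A\geq2$. As $A$ annihilates $F^2H$, it is killed by the square of the Cartier operator. For $\sum\lambda_l\otimes v_l\in\ker\bar\phi$, with $v_l\in H'$, we can write
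\begin{equation}\label{cech}
c\,u_{ij}-\sum_l\lambda_lv_{l,ij}^p=h_j-h_i,\qquad c\in\Lambda,
\end{equation}
on an affine cover refining $(W_i)$. Then $\beta=(c,(dh_i))$ is a twisted form on $Y$. This defines a linear map on $\ker\bar\phi$, which is injective because $\iota$ is. Let $B$ be its image, so that $\dim B\geq2$.

We claim that
\begin{equation}\label{vanish}
\Phi_Y(\alpha,\beta)=0\qquad\text{for all }\alpha\in A,\ \beta\in B .
\end{equation}
Lift $dh_i$ to a section $\tilde\beta_i$ of $\Omega^1_S|_Y$, and write $\tilde\beta_j-\tilde\beta_i-c\,du_{ij}=\xi_{ij}\,ds$. The cocycle $\xi$ represents $\partial\beta$. Let $d_k$ be the differential of $Y$ over $k$. The natural map $\Omega^1_S|_Y\to\Omega^1_{Y/k}$ sends $ds$ to $-\sum\delta_\mu\,dt_\mu$. The image of $\tilde\beta_i$ differs from $d_kh_i$ by a section of $\cO_Y\otimes\Omega^1_{\Lambda/k}$. Applying $d_k$ to \eqref{cech}, we therefore find
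\[
\sum_\mu[\delta_\mu\xi]\otimes dt_\mu=\sum_lFv_l\otimes d\lambda_l-u\otimes dc
\qquad\text{in }H\otimes\Omega^1_{\Lambda/k}.
\]
Every $\alpha\in A$ annihilates the right side. This gives \eqref{vanish}.

\emph{Step 2.} Let $s_1,\dots,s_m\in H^0(L)$ and $s_0\in H^0(L^m)$ have independent variables as coefficients, and let $k_m$ be the field which these variables generate. Put $R=k_m[\epsilon]_{(\epsilon)}$, and consider the family
\[
\cY:\quad s=s_1s_2\cdots s_m+\epsilon s_0=0
\]
over $R$. The coefficients of $s$ embed $\Lambda$ in the fraction field of $R$. The total space is regular, and the special fiber is the nodal curve $Y_1\cup\dots\cup Y_m$, where $Y_a=\{s_a=0\}$.

Extend $A$ and $B$ to the fraction field of $R$. Take the lattices of elements for which $\alpha$, respectively $c$ and the $\beta_i$, are regular on $\cY$, the forms being viewed as sections of $\omega_{\cY/R}$. Their reductions $A_0$ and $B_0$ have dimension at least $2$. The Cartier operator commutes with specialization on the smooth locus of $\cY/R$. So all the forms occurring in $A_0$ and $B_0$ are killed by its square, and they have no residues at the nodes. As $\cY$ is regular, $\Omega^1_{\cY/R}$ is the subsheaf of $\omega_{\cY/R}$ of sections vanishing at the nodes. So the second lattice lies in $H^0(\cP_\cY)$, and \eqref{vanish} specializes to $A_0$ and $B_0$.

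Given $\alpha\in A_0$ and $\beta\in B_0$, restriction to the components gives triples $\zeta_1,\dots,\zeta_m$. In \eqref{res} take $\delta=\delta'\prod_{i\neq a,b}s_i$, where $\delta'\in H^0(L^2)$ and $1\leq i\leq m$. The sum becomes the corresponding sum for $Y_a\cup Y_b$ and $\delta'$. Hence
\begin{itemize}
\item[(i)] $\zeta_a$ and $\zeta_b$ are compatible for all $a\neq b$.
\end{itemize}
The symmetric group acts on $R$ by permuting $s_1,\dots,s_m$, and it fixes $\Lambda$. So it preserves $A_0$ and $B_0$. If all elements of $A_0$ restricted to multiples of $\eta$ on one union $Y_a\cup Y_b$, they would do so on every such union, and we would have $\dim A_0\leq1$. The same applies to $B_0$. So for general $\alpha$ and $\beta$,
\begin{itemize}
\item[(ii)] for all $a\neq b$, neither $\alpha$ nor $\beta$ is a constant multiple of $\eta$ on $Y_a\sqcup Y_b$.
\end{itemize}
Moreover, by construction,
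\begin{itemize}
\item[(iii)] the $Y_a$ are independent generic points of $|L|$ over $k$.
\end{itemize}

\emph{Step 3.} Conditions (i) and (ii) are constructible over $k$, and (iii) is a conjunction of open conditions over $k$. Let $k'$ be a non-principal ultraproduct of the fields $\overline{k_m}$. Over the algebraically closed field $k'$ we get an infinite sequence of triples $\zeta_1,\zeta_2,\dots$ satisfying (i), (ii) and (iii).

Pass to an infinite subsequence whose Zariski closure $\cW$ over $k'$ is minimal. Then every infinite subsequence is dense in $\cW$. So $\cW$ is irreducible, and the pairs $(\zeta_a,\zeta_b)$ with $a\neq b$ are dense in $\cW\times\cW$. By (i), any two members of $\cW$ with transversal curves are compatible. A hypersurface in $|L|_{k'}$ is defined over a field of finite transcendence degree over $k$, so by (iii) it contains only finitely many $Y_a$. Thus $\cW$ dominates $|L|$. The dense open subset given by Lemma \ref{rigid} contains almost all $\zeta_a$, and this contradicts (ii).
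\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
We may take $k=\overline{\mathbb F}_p$. Let $m$ be a large multiple of $q$. Choose general sections $s_0\in H^0(L^m)$ and $s_1,s_2\in H^0(L)$. The generic member of the pencil
\[
s_1^m=\tau s_0
\]
is smooth of genus at least $2$, and its defect is at most $r+1$ by Proposition \ref{bertini}. The form $\eta$ is nonzero on it, and hence so is $F^{r-1}u$. Let $\pi:X\to C$ be a semi-stable model with $\tau^{1/m}\in k(C)$, and let $o\in C$ lie over $\tau=0$.

Under $X\dashrightarrow S$, a component $\Gamma$ of $X_o$ is either contracted or dominates $Y_1=\{s_1=0\}$. The function $\theta=s_0/s_2^m$ has a simple zero on $Y_1$, so it is not a $p$-th power there. It is an $m$-th power in $k(X)$, and hence in $k(\Gamma)$ if $\Gamma$ dominates $Y_1$. By Lemma \ref{source} and the observation after it, $\nu(\pi)\geq r$.

It remains to reach every large genus. Let $Y$ be the geometric generic fiber of $\pi$, over $\kappa=\overline{k(C)}$. By a theorem of Raynaud \cite[Th\'eor\`eme 4.3.1]{Ra}, for a large prime $\ell\neq p$ there is a connected \'etale cyclic cover $Y'\to Y$ of degree $\ell$ whose Prym variety is ordinary. So $Y'$ has the same defect as $Y$. Given $j\geq0$, identify two points in each of $j$ fibers of this cover. The resulting nodal cover of $Y$ has arithmetic genus $g(Y')+j$ and the same defect.

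At a node this cover is $z^2+xz=0$ over $\kappa[[x]]$, and we deform it to $z^2+xz=t$. Since the cover is \'etale elsewhere, these local deformations glue modulo every power of $t$. By Grothendieck's existence theorem they define a finite cover of $Y_{\kappa[[t]]}$. Its generic fiber is smooth and has defect at most $r+1$. After spreading out and specializing, we get a smooth connected cover of $Y$ over $\kappa$, of degree $\ell$ and genus $g=g(Y')+j$, with defect at most $r+1$. For its semi-stable model $\pi'$, Lemma \ref{cover} and Theorem 1 give
\[
r\leq\nu(\pi')\leq g-f-1\leq r .
\]
(Here $f<g$, since $u$ is a nonzero nilpotent class on the generic fiber.)
\end{proof}

\begin{rem}\label{xiao}
The genus in Theorem 2(b) cannot be arbitrary, by an argument of Xiao \cite{Xi}. Suppose $\nu=\nu(\pi)>0$. After a Frobenius base change, $T^\vee$ has strongly semi-stable Harder--Narasimhan quotients and largest slope $\mu>0$. By Riemann--Roch, $F_C^{n*}T^\vee$ has a section vanishing on a divisor of degree $p^n\mu-O(1)$. As $\omega_{X/C}$ is nef \cite{Sz}, we get $(2g-2)\mu\leq\omega_{X/C}^2$. Noether's formula gives $\omega_{X/C}^2\leq12\deg T^\vee\leq12(g-\nu)\mu$. Hence $\nu\leq(5g+1)/6$.
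\end{rem}

\section{Counterexamples in Every Genus and $p$-rank}

We now prove Theorem 2(c). For $f=0$, the $p$-rank zero locus of $M_g$ has dimension $2g-3>0$ \cite{FG}, and every non-isotrivial semi-stable fibration of generic $p$-rank zero has $\nu\geq1$ \cite[Theorem 1]{J2}. So we assume $1\leq f\leq g-2$.

For odd $p$ we use double covers of the geometric generic fiber $Y_0$ of Moret-Bailly's fibration \cite{MB}. This fibration has $g=2$, $f=0$ and $\nu=1$, and some of its fibers are unions of two elliptic curves. The induction below follows the method of \cite{FG,GP}, which is applied to double covers of a fixed elliptic curve in \cite{CD}. It rests on the purity of the $p$-rank (\cite[Lemma 1.6]{Oo}, \cite{FG}): for a family of nodal curves over an irreducible base, the locus where the $p$-rank is smaller than its generic value is empty or of pure codimension one.

\begin{lem}\label{double}
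Let $p$ be odd. For $e\geq0$ and $1\leq f\leq e+1$, the curve $Y_0$ has a smooth connected double cover of genus $e+3$ and $p$-rank $f$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_6$ be the branch points of $Y_0\to\PP^1$. At a reducible fiber the marked line degenerates to two lines, carrying say $a_1,a_2,a_3$ and $a_4,a_5,a_6$. If four distinct points specialize two to each line, then the elliptic curve branched at them has non-integral $j$-invariant, so it is ordinary. For $e=0$, take the \'etale double cover whose Prym variety is branched at $a_1,a_2,a_4,a_5$.

For $e\geq1$, let $\cH_e$ be the moduli stack of double covers of $Y_0$ with $2e$ distinct ordered branch points. It is smooth of dimension $2e$. Write $V_f$ for the locus of $p$-rank at most $f$. We prove by induction on $e$ that, for $1\leq f\leq e+1$,
\begin{quote}
$(*)$ $\cH_e$ has a point of $p$-rank $f$ at which $\dim V_f\leq e+f-1$.
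\end{quote}

Let $e=1$. For $\lambda\notin\{a_1,\dots,a_6\}$, let $E'$ and $E''$ be the double covers of $\PP^1$ branched at $\{a_1,a_2,a_4,\lambda\}$ and $\{a_3,a_5,a_6,\lambda\}$. The normalization of their fiber product is a member of $\cH_1$, with Jacobian isogenous to $J(Y_0)\times E'\times E''$. For general $\lambda$ its $p$-rank is $2$. Now choose $\lambda$ so that the cross-ratio of $a_1,a_2,a_4,\lambda$ is a fixed supersingular Legendre parameter. Interchanging $a_4$ and $a_5$ if necessary, we have $\lambda\neq a_3$. The point $\lambda$ specializes to the first line, away from the node, so $E''$ is ordinary. This gives a point of $p$-rank $1$ on a component of generic $p$-rank $2$, and $(*)$ holds for $e=1$.

Assume $(*)$ for $(e,f)$, and let $Y\to Y_0$ be such a point. Let $\overline\cH_{e+1}$ be the compactification of $\cH_{e+1}$ by admissible covers \cite{ACV}. It has pure dimension $2e+2$, and its boundary is the support of a Cartier divisor. All its members have $p$-rank at most $e+2$, since $Y_0$ has defect $2$. By purity, for $f'\leq e+2$ every component of $V_{f'}\subset\overline\cH_{e+1}$ has dimension at least $e+f'$.

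We consider two boundary points. For the first, attach a line with two branch points to $Y_0$ at an unramified point. The cover is $Y$ with two points joined by a rational curve, and its $p$-rank is $f'=f+1$. For the second, replace a branch point by a line with three branch points, chosen so that the elliptic curve above this line is supersingular. This cover has $p$-rank $f'=f$.

Near the first point, the boundary is parametrized up to finite ambiguity by $\cH_e$ and the point of attachment. Near the second, it is parametrized by $\cH_e$ and the elliptic tail. There the $p$-rank of the first factor stays at least $f$, so on $V_f$ the tail must remain supersingular. In both cases $(*)$ shows that $V_{f'}$ meets the boundary in dimension at most $e+f'-1$ near the chosen point. So the components of $V_{f'}$ through this point have dimension exactly $e+f'$, and they are not contained in the boundary. Their general points have $p$-rank $f'$ by semi-continuity. This proves $(*)$ for $(e+1,f)$ and $(e+1,f+1)$.
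\end{proof}

\begin{proof}[Proof of Theorem 2(c)]
For odd $p$, apply Lemma \ref{double} with $e=g-3$, and then Lemma \ref{cover}.

Let $p=2$. Take a supersingular elliptic curve $E$ over $k$ and a nonzero class $u\in H^1(\cO_E)$. Since $f\geq1$, there is a function $\theta$ on $E$ with $f$ simple poles, one further pole of order $2(g-f)-3$, and no other poles. Consider the separable double cover
\[
z^2+\tau z=\theta
\]
of $E$ over $k(\tau)$. By the Riemann--Hurwitz and Deuring--Shafarevich formulas, it has genus $g$ and $p$-rank $f$. The class $u$ stays nonzero on it, because the nonzero locally exact form $\iota(1\otimes u)$ does. On a semi-stable model, $\theta$ is a square on every component over $\tau=0$ which dominates $E$. It is not a square on $E$. So Lemma \ref{source} applies with $Z=E$ and $r=1$, and gives $\nu\geq1$.
\end{proof}

\begin{rem}
When $\nu(\pi)\geq1$, Riemann--Roch shows that $\dim H^1(\cO_{X^{p^n}})$ is unbounded in $n$. Together with Theorem 1(a) and \cite{J1}, Theorem 2(c) therefore shows that this sequence is bounded for all semi-stable fibrations with invariants $(g,f)$ exactly when $f\geq g-1$.
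\end{rem}

\end{document}
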